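\documentclass[onecolumn,nofootinbib,amsmath,amssymb]{revtex4}
\newcommand{\be}[1]{\begin{equation}\label{#1}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rf}[1]{(\ref{#1})}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Ric}{\mathop{\rm Ric}}

\begin{document}

\title{Regular latent solitons, black holes, and bubbles in Kaluza-Klein models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latent solitons are Kaluza-Klein vacuum metrics with the post-Newtonian
parameters $\beta=\gamma=1$ of general relativity. Apart from black branes,
they contain a naked singularity, and they have been interpreted as fields of
smeared matter under tension. We prove that, for any number $n\geq2$ of extra
dimensions, a family of them can be produced with neither a singularity nor
matter. We construct smooth, static, spherically symmetric vacuum solutions
which consist of one black hole and one or more Kaluza-Klein bubbles, localized
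on part of the internal torus. At large distances they differ from an exact
soliton by exponentially small terms. The horizon radius can be chosen so that
$\gamma=1$ exactly, although the solution is not a black brane. In six
dimensions, every latent soliton with $\gamma_2=-\gamma_1$ in an interval
$(\eta_0,1)$ is obtained in this way. No such construction is possible if the
solution is smeared over the whole torus.
\end{abstract}

\maketitle

\section{Introduction}

Extra dimensions are a common ingredient of unified theories, and gravitational
experiments restrict them severely. For toroidal compactification, the static
spherically symmetric field of a compact object is a soliton with one parameter
$\gamma_i$ for each internal circle \cite{GP,DO,EMCZ}. Eingorn, de Medeiros,
Crispino and Zhuk \cite{EMCZ} found that its parameterized post-Newtonian (PPN)
parameters are $\beta=1$ and $\gamma=1-\tau$, where $\tau=\sum_i\gamma_i$. The
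Cassini measurement \cite{Cassini} then forces $\tau$ to be very small. They
named the solutions with $\tau=0$ {\it latent solitons}, and derived the
internal equations of state $p_i=(\gamma_i-1)\varepsilon/2$ of a weak smeared
source for them. Later work kept this description in terms of matter with
tension \cite{EZ,CEZ}. Among the exact latent metrics, only the black brane,
$\gamma_i=0$, is free of naked singularities. One may therefore suspect that it
is the only regular static vacuum object with $\gamma=1$.

The known regular solutions do not contradict this. Exact chains of black holes
and Kaluza-Klein bubbles \cite{ER,EH,EHO} are invariant along the whole torus,
and we shall see that they have $\gamma>1$. Black holes localized on a circle
are known from matched expansions \cite{Myers,Harmark,GK}, also with several
unequal masses \cite{DHMO}. When small, they have the point-mass value
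$\gamma\approx1/2$. The exact periodic solutions of Ref.~\cite{KWY} have Kasner
asymptotics, so they have no PPN parameters. The idea of replacing a naked
singularity by bubbles was developed by Bah, Heidmann and Weck \cite{BH,BHW},
in theories with gauge fields and with the torus symmetry unbroken.

In the present paper we show that the suspicion is false in six and more
dimensions. A localized black hole contributes to $\tau$ with a positive sign,
and a localized bubble with a negative sign. We place them at points of the
torus where the forces cancel by symmetry, prove that the configuration extends
to an exact solution, and adjust the horizon radius so that $\tau=0$. The result
is a {\it regular latent solution}: its exterior is one of the latent solitons
of Ref.~\cite{EMCZ}, and its interior is smooth and empty. To our knowledge,
these are the first static vacuum examples other than black branes. The
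approximate metric is modeled on those of Refs.~\cite{Harmark,GK,DHMO}. The
passage to an exact one follows the usual gluing scheme for Einstein metrics
(see, e.g., \cite{Anderson,BM}), and we supply the estimates it needs here.

In Sec.~II we recall the solitons and explain why smearing must be given up.
Section III contains the approximate metric, and Sec.~IV inverts the linearized
equations around it. In Sec.~V we obtain the exact solutions and identify their
exteriors. Section VI treats six dimensions, where the soliton can be prescribed
in advance. Section VII gives our conclusions.

\section{Soliton metrics. Obstruction to smearing}

We put $c=1$, use the mostly plus signature, and count each of the $n$ internal
circles separately. The solitons of Ref.~\cite{EMCZ} are
\be{2.1}
g=-E^{2\theta}dt^2+\Big(1-\frac{\ell^2}{4r_3^2}\Big)^2E^{-2\theta(1-\tau)}
\big(dr_3^2+r_3^2d\Omega_2^2\big)+\sum_{i=1}^nE^{-2\theta\gamma_i}dY_i^2\,,
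\qquad E=\frac{2r_3-\ell}{2r_3+\ell}\,,
\ee
where $\theta^2[1+\sum_i\gamma_i^2+(1-\tau)^2]=2$. The gravitational radius is
$r_g=2\theta\ell>0$. If $\tau=0$ and some $\gamma_i\neq0$, then $\theta<1$, and
the two-spheres collapse to a naked singularity at $r_3=\ell/2$.

We call a static vacuum solution {\it regular} if its spatial slice is smooth
and complete, with a single Kaluza-Klein end and a compact inner boundary at a
non-degenerate horizon. We say that it {\it resolves} the soliton \rf{2.1} if,
in suitable coordinates on the end, the two metrics differ by terms that decay
exponentially in $r_3$, together with their derivatives.

Suppose that in such a solution the translation along $Y_i$ extends to a Killing
field $K$ of the slice which preserves the lapse $N$. Bochner's formula
\cite{Bochner} gives ${\rm div}(N\nabla|K|^2)=2N|\nabla K|^2$. There is no flux
through the horizon, where $N=0$. If $V$ is the volume of the torus at infinity,
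integration yields
\be{2.2}
-2\pi r_gV\gamma_i=\int N|\nabla K|^2\geq0\,.
\ee
Thus torus-invariant solutions have $\gamma\geq1$, with equality only if all the
fields $K$ are parallel. A latent soliton other than the black brane has some
$\gamma_i>0$. Therefore, {\em no regular solution smeared over the whole torus
can resolve it}.

We shall use twice the standard reduction of the vacuum equations. Consider a
metric $G_{AB}dX^AdX^B+(\det G)^{-1/(p-2)}\tilde g$, where $G$ and $\tilde g$
are defined on a $p$-dimensional base. With $M_i=G^{-1}\partial_iG$, the
equations are
\be{2.3}
\tilde\nabla^iM_i=0\,,\qquad
\tilde R_{ij}=\frac14\Big[\tr(M_iM_j)+\frac{\tr M_i\,\tr M_j}{p-2}\Big]\,.
\ee

\section{Approximate metric. General case}

From now on time is Euclidean; we return to Lorentzian signature in Sec.~V. Fix
integers $k\geq1$ and $1\leq m\leq2^k-1$, and put $q=k+1$. The internal torus
has $k$ large circles $y_1,\ldots,y_k$ of length $L$, and $m$ small circles
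$\xi_1,\ldots,\xi_m$ of fixed lengths $L_1,\ldots,L_m$. Time $t\equiv\xi_0$ has
period $L_0$. We write $z=(x,y)\in\mathbb R^3\times T^k$, $r=|x|$, and
$g_\flat=dz^2+\sum_{a=0}^md\xi_a^2$. Choose distinct centers $z_0,\ldots,z_m$
with $x=0$ and all $y_j\in\{0,L/2\}$.

Near $z_a$ the model is the Euclidean Schwarzschild-Tangherlini space in which
the circle $\xi_a$ contracts, multiplied by the other $m$ circles. We denote
this Ricci-flat manifold by $X_a$. With $\rho=|z-z_a|$ and
$\phi=\mu_a/(4\rho^q)\leq1$, its metric is
\be{3.1}
g_a=(1+\phi)^{4/q}dz^2+\Big(\frac{1-\phi}{1+\phi}\Big)^2d\xi_a^2
+\sum_{b\neq a}d\xi_b^2\,,\qquad \mu_a=\Big(\frac{qL_a}{4\pi}\Big)^q\,.
\ee
This value of $\mu_a$ makes $g_a$ smooth at $\phi=1$. The center $a=0$ will be
the black hole, and the others will be bubbles. At large $\rho$,
\be{3.2}
g_a=g_\flat+\mu_a\rho^{-q}H_a+\Xi_a\,,\qquad
H_a=\frac{dz^2}{q}-d\xi_a^2\,,\qquad \Xi_a=O(\rho^{-2q})\,.
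\ee
The term $\rho^{-q}H_a$ solves the Einstein equations linearized around
$g_\flat$. So does the sum over all centers and their images,
\be{3.3}
\Phi=\sum_{a=0}^m\mu_aU_aH_a\,,\qquad
U_a=\sum_{p\in\mathbb Z^k}|z-z_a-Lp|^{-q}\,.
\ee
The average of $U_a$ over $T^k$ is $c_k/(L^kr)$, where
$c_k=\int_{\mathbb R^k}(1+|y|^2)^{-q/2}dy$. Its other Fourier modes decay
exponentially in $r$.

In the disjoint balls $\rho\leq L/5$ we have $\Phi=\mu_a\rho^{-q}H_a+\Psi_a$,
where $|\partial^j\Psi_a|\lesssim L^{-q-j}$. Let $\chi$ be a smooth cutoff,
equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$, and let $R$ be a large fixed
radius. We define
\be{3.4}
g_L=g_a+[1-\chi(\rho/R)]\,\Psi_a-[1-\chi(10\rho/L)]\,\Xi_a
\ee
in these balls, and $g_L=g_\flat+\Phi$ outside them. For large $L$ this is a
smooth complete metric on a manifold $\mathcal M_L$ without boundary. It is
invariant under the translation and reflection of each $\xi_a$, the reflection
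of each $y_j$, and $O(3)$ acting on $x$. All metrics and perturbations below are
required to have these symmetries. They include the inversion $z\to-z$ about
each center.

Let $w$ be the flat distance from $z$ to the nearest center. It has a positive
lower bound on $\mathcal M_L$. For $\nu>k$ we introduce the weights
\be{3.5}
b_\nu=\sum_{a=0}^m\sum_{p\in\mathbb Z^k}|z-z_a-Lp|^{-\nu}
\asymp w^{-\nu}(1+w/L)^k\,,\qquad
-\Delta_\flat b_\nu=\nu(q-\nu)\,b_{\nu+2}\,.
\ee
The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $L$,
unless $L$ is said to be fixed. They are uniform when $L_0$ ranges over a
compact subset of $(0,\infty)$. Bounds on tensors also hold for derivatives,
with a factor $w^{-1}$ for each derivative.

For $w\geq R$ we have $g_L-g_\flat=O(b_q)$. The Ricci tensor of $g_L$ is
estimated region by region:

(i) For $\rho\leq R$ it vanishes, and for $R\leq\rho\leq2R$ it is $O(L^{-q})$.

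(ii) For $2R\leq\rho\leq L/10$ we have $g_L=g_a+\Psi_a$. Here $g_a$ is
Ricci-flat and $\Psi_a$ solves the flat linearized equations. Only products of
$\Psi_a$ with $g_a-g_\flat$ or with itself remain, and they are
$O(L^{-q}\rho^{-q-2})$.

(iii) In the remaining region the terms linear in $\Phi$ cancel, and we are left
with $O(b_q^2w^{-2})$.

Altogether,
\be{3.6}
|\Ric(g_L)|\lesssim L^{-q}w^{-q-2}(1+w/L)^{k-1}\,.
\ee

\section{Linearized equations}

Let $P=\nabla^*\nabla+(\mbox{curvature})$ be the Lichnerowicz operator on
symmetric tensors, and fix $\delta=k+3/4$. Note that $1<\delta<q$.

\subsection{A single center}

We first show that an invariant solution of $Ph=0$ on $X_a$ with
$h=O(\rho^{-\delta})$ vanishes. The absence of static perturbations of
Schwarzschild-Tangherlini black holes is known from a mode analysis
\cite{Kodama}. We need it for the gauge-fixed operator, so we give a direct
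proof, using the level sets of the lapse as in Israel's theorem \cite{Israel}.

The components of $h$ along the flat circles are decaying harmonic functions or
are excluded by the reflections, so they vanish. The remaining factor of $X_a$
has the metric
\be{4.1}
g=N^2d\xi^2+ds^2+\varrho^2\Omega\,,\qquad N^2=1-\mu\varrho^{-q}\,,\qquad
\varrho'=N\,,
\ee
where $s\geq0$, a prime denotes $\partial_s$, and $\Omega$ is the unit metric on
$S^{q+1}$, with coordinates $\omega^i$. The one-form
$B(h)={\rm div}\,h-\frac12d\tr h$ decays and obeys $\nabla^*\nabla B(h)=0$. It
vanishes by the maximum principle, so $h$ solves the linearized Einstein
equations.

Write $h_{\xi\xi}=2\alpha N^2$ and $h_{ss}=2\hat\alpha$. Smoothness at $s=0$
implies that $\alpha$ and $\hat\alpha$ are even in $s$, that $h_{si}$ is odd,
and that $\alpha=\hat\alpha$ at $s=0$. Define a smooth vector field $\zeta$ by
$\zeta^s=\alpha N/N'$ and
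$\partial_i\zeta^s+\varrho^2\Omega_{ij}(\zeta^j)'=h_{si}$. Then
\be{4.2}
h-\mathcal L_\zeta g=2\psi\,ds^2+\varrho^2\Theta_{ij}d\omega^id\omega^j\,,
\qquad \psi=\hat\alpha-(\zeta^s)'\,.
\ee
Since $N'=q\mu/(2\varrho^{q+1})$, we have $\psi=O(\varrho^{q-\delta})$.
Moreover, $\psi=0$ at $s=0$.

The $\xi\xi$ equation says that $N$ is harmonic on the slice, which gives
$\tr\Theta'=2\psi'$. For a metric $e^{2\psi}ds^2+g_s$, the $ss$ equation is
$e^{-\psi}(\tr\mathcal A)'+|\mathcal A|^2+e^{-\psi}\Delta_{g_s}e^\psi=0$, where
$\mathcal A=\frac12e^{-\psi}g_s^{-1}g_s'$. We linearize it and eliminate
$\tr\Theta'$ to obtain
\be{4.3}
\psi''-\Big[\frac{N'}{N}+(q-1)\frac N\varrho\Big]\psi'
+\varrho^{-2}\Delta_\Omega\psi=0\,.
\ee
This equation has no zeroth-order term, and $\varrho^q$ is a positive solution.
For $\epsilon>0$, the solutions $\pm\psi-\epsilon\varrho^q$ are negative at
$s=0$ and at infinity, hence everywhere. Thus $\psi=0$.

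It follows that $(\zeta^s)'=\hat\alpha=O(\varrho^{-\delta})$, so
$\zeta^s=f(\omega)+O(\varrho^{1-\delta})$. The function $f$ is even because of
the inversion symmetry. We now fix $\zeta^i$ by integrating from infinity, and
find
\be{4.4}
\zeta^i=\varrho^{-1}\nabla^if+O(\varrho^{-\delta})\,,\qquad
\Theta=-2\varrho^{-1}(\nabla\nabla f+f\Omega)+O(\varrho^{-\delta})\,.
\ee
In particular $\Theta\to0$, and so $\tr\Theta=0$. The $si$ equations,
$({\rm div}\,\Theta-d\tr\Theta)'=0$, give ${\rm div}\,\Theta=0$. The angular
equations then reduce to
\be{4.5}
(N\varrho^{q+1}\Theta')'=N\varrho^{q-1}(2-\nabla^2_\Omega)\Theta\,.
\ee
Therefore $I(s)=\int_{S^{q+1}}|\Theta|^2$ obeys $(N\varrho^{q+1}I')'\geq0$. As
$N(0)=0$, the function $I$ is nondecreasing. It tends to zero, so $\Theta=0$.

By Eq.~\rf{4.4}, $\nabla\nabla f+f\Omega=0$. Hence $f$ is a first spherical
harmonic, and being even, it vanishes. We have shown that
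$h=\mathcal L_\zeta g$ with $|\zeta|\to0$ at infinity. The condition $B(h)=0$
becomes $\nabla^*\nabla\zeta=0$, which gives $\zeta=0$ and $h=0$.

\subsection{The glued metric}

Let $\|h\|_j$ be the supremum over $\mathcal M_L$ of $b_\delta^{-1}$ times the
scale-invariant $C^{j,1/2}$ norm of $h$ on a ball whose radius is a small fixed
multiple of $w$. The balls are taken in local covers which unwrap the circles.
After rescaling they have uniformly bounded geometry, so the Schauder estimates
are uniform.

Now let $P$ be the operator of $g_L$. Kato's inequality gives
$\Delta|h|\geq-|Ph|-Cb_qw^{-2}|h|$. Take $\nu=\delta$ or $\nu=\delta'=k+1/2$.
Since $b_q\lesssim w^{-q}+L^{-q}$, Eq.~\rf{3.5} provides a radius $R_1$ and a
constant $c>0$ such that, for all large $L$,
\be{4.6}
-(\Delta+Cb_qw^{-2})\,b_\nu\geq c\,w^{-2}b_\nu\qquad\mbox{for }w\geq R_1\,.
\ee
Suppose either that $h=O(b_\delta)$ on $\mathcal M_L$, or that $h$ is defined on
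$r\leq r_*$, with $r_*\geq2L$, and vanishes on the boundary. We compare $|h|$
with $Ab_\delta+\epsilon b_{\delta'}$, whose second term dominates at infinity.
The maximum principle and the limit $\epsilon\to0$ give
\be{4.7}
\sup\frac{|h|}{b_\delta}\lesssim\sup\frac{w^2|Ph|}{b_\delta}
+\sup_{w\leq R_1}|h|\,.
\ee

For large $L$ the last term can be omitted. Otherwise there would be a sequence
with $L\to\infty$, $L_0$ convergent, $\sup|h|/b_\delta=1$ and
$\sup w^2|Ph|/b_\delta\to0$. By Eq.~\rf{4.7}, $h$ would stay bounded away from
zero somewhere within distance $R_1$ of a center. Near that center $g_L$
converges smoothly to $g_a$. Elliptic estimates would then yield a nonzero
invariant limit on $X_a$ with $Ph=0$ and $h=O(\rho^{-\delta})$, which we have
just excluded.

The Dirichlet problem for $P$ on $r\leq r_*$ thus has no invariant kernel, and
it is solvable by the Fredholm alternative. Letting $r_*\to\infty$ and using the
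Schauder estimates, we conclude that {\em for all large $L$ the operator $P$ is
invertible on invariant tensors, with the uniform bound}
\be{4.8}
\|h\|_2\lesssim\|w^2Ph\|_0\,.
\ee

\section{Exact solutions and their exteriors. Regular latent solitons}

For $g=g_L+h$, put
$W^\lambda=g^{\mu\nu}[\Gamma(g)-\Gamma(g_L)]^\lambda_{\mu\nu}$. The
Einstein-DeTurck equation \cite{DeTurck} is
\be{5.1}
0=\Ric(g)-\frac12\mathcal L_Wg=\Ric(g_L)+\frac12Ph+Q(h)\,.
\ee
The weight $b_\delta$ is bounded, and the curvature of $g_L$ is $O(w^{-2})$.
Hence, for small $h$ and $\hat h$,
\be{5.2}
\|w^2[Q(h)-Q(\hat h)]\|_0\lesssim
(\|h\|_2+\|\hat h\|_2)\,\|h-\hat h\|_2\,.
\ee
Equation \rf{3.6} gives $\|w^2\Ric(g_L)\|_0\lesssim L^{-q}$. By Eq.~\rf{4.8},
the map $h\mapsto-2P^{-1}[\Ric(g_L)+Q(h)]$ is a contraction of a small fixed
ball. Its unique fixed point is smooth, and
\be{5.3}
\|h\|_2\lesssim L^{-q}\,.
\ee
Following Ref.~\cite{FLW}, we note that Eq.~\rf{5.1} and the Bianchi identity
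imply $(\Delta+W\cdot\nabla)|W|^2=2|\nabla W|^2$. Since $W\to0$ at infinity, the
maximum principle gives $W=0$. Thus $g$ is Ricci-flat.

Because of the translation and reflection symmetries of $t$, we can write
$g=N^2dt^2+g_{\rm slice}$. The metric $-N^2dt^2+g_{\rm slice}$ is then a static
vacuum solution. The lapse vanishes only on the set $\phi=1$ of $X_0$, which is
$S^{k+2}\times T^m$. Smoothness of $g$ makes this set a bifurcate Killing
horizon with surface gravity $2\pi/L_0$. At each of the other centers a spatial
circle closes off smoothly, forming a bubble. The solution is regular in the
sense of Sec.~II. It remains to determine its exterior, which we do in three
steps.

(i) {\it Decay of the Kaluza-Klein modes.} In this step and the next, $L$ is
fixed. At large $r$, the derivative of Eq.~\rf{5.1} with respect to $y_j$ shows
that $v=\partial g/\partial y_j$ satisfies
\be{5.4}
|\Delta_\flat v|\leq o(1)\,(|v|+|\partial v|+|\partial^2v|)+O(e^{-cr})\,.
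\ee
The components of $v$ have zero average over $T^k$. They lie in the Sobolev
space $H^2$, because $v=O(r^{-7/4})$. On functions of zero average,
$\Delta_\flat:H^2\to L^2$ is invertible on $\mathbb R^3\times T^k$. Apply this
to $e^{\varphi(r)}v$, cut off to large $r$, where $\varphi$ is bounded and has
small first and second derivatives. The commutator terms and the $o(1)$ terms
are absorbed, and the resulting $H^2$ bound does not depend on $\sup\varphi$.
Letting $\varphi$ increase to $\epsilon r$ and using elliptic regularity, we
find that $g$ differs from its average $\bar g$ over $T^k$ by exponentially
small terms, with all derivatives.

(ii) {\it The soliton.} By the symmetries,
\be{5.5}
\bar g=G_{AB}dX^AdX^B+(\det G)^{-1}(ds^2+S^2d\Omega_2^2)\,,
\ee
where $X=(\xi,y)$, the matrix $G(s)$ is diagonal and tends to 1, and
$ds/dr\to1$, $S/r\to1$. Up to exponentially small errors, Eq.~\rf{2.3} with
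$p=3$ and $M=G^{-1}G'$ gives
\be{5.6}
(S^2M)'=0\,,\qquad (S^2)''=2\,,\qquad -8S''/S=\tr M^2+(\tr M)^2\,.
\ee
We integrate from infinity and shift $s$. With errors of the same kind,
\be{5.7}
S^2=s^2-\ell^2\,,\qquad G=\Big(\frac{s-\ell}{s+\ell}\Big)^{\mathcal C/(2\ell)},
\qquad 8\ell^2=\tr\mathcal C^2+(\tr\mathcal C)^2\,,
\ee
where $\mathcal C=\lim_{r\to\infty}r^2\partial_rG$. For
$s=r_3+\ell^2/(4r_3)$ and $\mathcal C=r_g\,{\rm diag}(1,-\gamma_i)$, this is the
Euclidean form of Eq.~\rf{2.1}.

(iii) {\it The parameters.} The contribution of $\Phi$ to $\mathcal C$ is the
torus block of $-(c_k/L^k)\sum_a\mu_aH_a$. The contribution of $h$ is
$(4\pi L^k)^{-1}$ times its flux at infinity. This flux equals
$\int_{w\geq2R}\Delta_\flat h\,dz$ plus an inner boundary term of size
$O(L^{-q})$. From Eqs.~\rf{5.1} and \rf{5.3},
\be{5.8}
|\Delta_\flat h|\lesssim|\Ric(g_L)|+L^{-q}w^{-2}b_qb_\delta
+L^{-2q}w^{-2}b_\delta^2\,.
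\ee
The volume of a shell is $\lesssim w^{q+1}(1+w/L)^{-k}dw$. The three terms
therefore contribute $O(L^{-q}\ln L)$, $O(L^{-q})$ and $O(L^{-2q})$. We obtain
\be{5.9}
\frac{L^kr_g}{c_k}\simeq\mu_0\,,\qquad
\gamma_{\xi_a}\simeq-\frac{\mu_a}{\mu_0}\,,\qquad
\gamma_{y_j}\simeq\gamma\simeq\frac{\mu_0+\mu_1+\ldots+\mu_m}{q\mu_0}\,,
\ee
where $a\geq1$, $\gamma=1-\tau$, and $\simeq$ means equality up to
$O(L^{-q}\ln L)$.

These parameters are continuous in $(L_0,L)$. Indeed, take a convergent sequence
of values of $(L_0,L)$ and identify the manifolds by diffeomorphisms close to
the identity. By Eq.~\rf{5.3}, a subsequence of the corrections $h$ converges
locally in $C^2$. The limit solves Eq.~\rf{5.1} with the same bound, so it is
the unique fixed point. The fluxes converge by Eq.~\rf{5.8} and dominated
convergence.

As $L_0$ increases, the last expression in Eq.~\rf{5.9} decreases through all of
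$(1/q,\infty)$. We can therefore apply the intermediate value theorem to
$\gamma$ as a function of $L_0$, and arrive at our main result.

{\em Let $k\geq1$, $1\leq m\leq2^k-1$, $L_1,\ldots,L_m>0$ and
$\gamma_*>1/(k+1)$. For every sufficiently large $L$ there is a regular,
spherically symmetric, static vacuum solution with internal circles of lengths
$L,\ldots,L,L_1,\ldots,L_m$, a connected horizon and $m$ bubbles, which resolves
a soliton \rf{2.1} with $\beta=1$ and $\gamma=\gamma_*$ exactly. For
$\gamma_*=1$ this soliton is latent and is not a black brane. Its parameters
satisfy}
\be{5.10}
\gamma_{y_j}\to1\,,\qquad
\gamma_{\xi_a}\to-\frac{k\,\mu_a}{\mu_1+\ldots+\mu_m}\qquad(L\to\infty)\,.
\ee

By the choice of the $L_a$, the limits of $\gamma_{\xi_a}$ can be any negative
numbers with sum $-k$. Multiplication by a flat torus adds directions with
$\gamma_i=0$, so regular latent solutions exist for every $n\geq2$. In five
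dimensions the only latent soliton is the black string.

\section{Six dimensions. Solitons with prescribed parameters}

For $k=m=1$ the latent solitons form the family $\gamma_y=-\gamma_\xi=\eta$.
Equation \rf{5.10} says only that $\eta\to1$. To prescribe $\eta$ we need the
small difference $\gamma-\gamma_y$, which lies below the accuracy of
Eq.~\rf{5.9}. It measures the tension along the large circle, and we compute it
from the force across a hyperplane.

Put the black hole at $y=0$ and the bubble at $y=L/2$, and let $\Pi$ be the
hyperplane $y=L/4$ of the base. We use Eq.~\rf{2.3} with $p=4$ and
$G={\rm diag}(g_{tt},g_{\xi\xi})$. The terms linear in $\Phi$ cancel in
$\tilde g$, so $e=\tilde g-dz^2=O(b_2^2+L^{-2}b_\delta)$. On $\Pi$ we have
$w\geq L/4$, $b_2\asymp L^{-1}w^{-1}$ and $b_\delta\asymp L^{-1}w^{-3/4}$. We
evaluate $\mathcal I=\int_\Pi(\tilde R_{yy}-\frac12\tilde R\tilde g_{yy})\,d^3x$
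in two ways.

First, the part of the integrand which is linear in $e$ is
$-\frac12(\partial_\alpha\partial_\beta e_{\alpha\beta}
-\partial_\alpha\partial_\alpha e_{\beta\beta})$, where
$\alpha,\beta=1,2,3$. Its integral is $-8\pi$ times the ADM mass of
$(\Pi,\tilde g)$. Since $e$ decays faster than $r^{-1/2}$, this mass may be
computed in the coordinates of Eq.~\rf{2.1} \cite{Bartnik}. There the metric of
$\Pi$ is asymptotic to $1+(\gamma-\gamma_y)r_g/(2r_3)$ times the flat one. The
nonlinear terms contribute $O(L^{-13/2})$. Hence
\be{6.1}
\mathcal I=-2\pi(\gamma-\gamma_y)\,r_g+O(L^{-13/2})\,.
\ee

Second, we insert $M_i\approx-{\rm diag}(\mu_0\partial_iU_0,\mu_1\partial_iU_1)$
in Eq.~\rf{2.3}. The neglected terms are $O(w^{-2}(b_2^3+L^{-2}b_2b_\delta))$,
and we get
\be{6.2}
\mathcal I=\frac18\sum_{a,b=0}^1\Big(\frac12+\delta_{ab}\Big)\mu_a\mu_b
\int_\Pi\big(2\,\partial_yU_a\partial_yU_b-\nabla U_a\cdot\nabla U_b\big)\,d^3x
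+O(L^{-19/4})\,.
\ee
Expand $U_a$ and $U_b$ in their poles; the double series converges absolutely.
For two single poles $u$ and $\hat u$, the integrand is the $yy$ component of a
stress tensor with divergence $\Delta u\,\nabla\hat u+\Delta\hat u\,\nabla u$.
In four dimensions $\Delta\rho^{-2}=-4\pi^2\delta^{(4)}$. The integral therefore
vanishes if the poles lie on the same side of $\Pi$. It equals $-8\pi^2/d^3$ if
they lie on opposite sides at a distance $d$.

There are $j$ unordered pairs across $\Pi$ with $d=jL/2$. For odd $j$ each pair
consists of a black hole and a bubble. For even $j$, half of the pairs are two
black holes and half are two bubbles. Thus
\be{6.3}
\mathcal I=-\frac{16\pi^2}{L^3}\Big[\frac{\mu_0\mu_1}{2}\sum_{j\,\rm odd}
\frac1{j^2}+\frac{3(\mu_0^2+\mu_1^2)}{4}\sum_{j\,\rm even}\frac1{j^2}\Big]
+O(L^{-19/4})=-\frac{\pi^4(\mu_0+\mu_1)^2}{2L^3}+O(L^{-19/4})\,.
\ee
We now use $c_1=\pi$, $\mu_a=(L_a/2\pi)^2$ and Eq.~\rf{5.9}, and find
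\cite{footnote1}
\be{6.4}
\tau=\frac12\Big(1-\frac{L_1^2}{L_0^2}\Big)+O(L^{-2}\ln L)\,,\qquad
\gamma-\gamma_y=\frac{(L_0^2+L_1^2)^2}{16L_0^2L^2}+O(L^{-3})\,.
\ee

Set $L_1=1$, take $\eta<1$ close to 1, and put $L_*=1/(2\sqrt{1-\eta})$.
Consider the rectangle $1/2\leq L_0\leq2$, $L_*/2\leq L\leq2L_*$. The function
$\tau$ is negative on the side $L_0=1/2$ and positive on the side $L_0=2$. In
the rectangle, $(L_0^2+1)^2/(4L_0^2)$ lies between $1$ and $25/16$. Hence
$\gamma-\gamma_y-(1-\eta)$ is positive on the side $L=L_*/2$ and negative on the
side $L=2L_*$. Both functions are continuous, so by the Poincar\'e-Miranda
theorem they have a common zero. There $\gamma=1$ and $\gamma_y=\eta$. An
overall rescaling adjusts $r_g$.

Therefore, {\em there is $\eta_0<1$ such that every six-dimensional latent
soliton with $\gamma_y=-\gamma_\xi=\eta\in(\eta_0,1)$, and with any $r_g>0$, is
resolved on a suitable rectangular torus by a regular static vacuum solution.
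This solution has an $S^3\times S^1$ horizon and one $S^3$ bubble. As
$\eta\to1$,}
\be{6.5}
\frac{L_0}{L_1}\to1\,,\qquad 1-\eta\sim\frac{L_1^2}{4L^2}\,,\qquad
r_g\sim\frac{L_1^2}{4\pi L}\,.
\ee

It is instructive to compare it with the black brane which has the same torus
and the same $r_g$, and hence the same mass. For both, the harmonicity of $N$
gives $\kappa A=2\pi r_gV$, where $\kappa$ is the surface gravity and $A$ is the
horizon area. The two values of $\kappa$ are $2\pi/L_0$ and $1/(2r_g)$. The
entropy of the regular latent solution thus exceeds that of the black brane by a
factor asymptotic to $L/L_1$.

\section{Conclusions}

In the first part of this paper (Secs.~III--V) we constructed static vacuum
solutions made of a black hole and bubbles localized on an internal torus. Their
exteriors are the solitons of Ref.~\cite{EMCZ}, up to exponentially small terms.
The PPN parameter $\gamma$ can be tuned to 1 exactly, and then the perihelion
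shift, the deflection of light and the time delay take their general
relativistic values at first post-Newtonian order. In the second part (Sec.~VI)
we showed that in six dimensions a whole interval of latent solitons is resolved
in this way. A weak smeared source would need $p_y\approx0$ and
$p_\xi\approx-\varepsilon$ to produce these fields. In our solutions the
energy-momentum tensor vanishes.

The main conclusion is that staticity, spherical symmetry, regularity and
$\beta=\gamma=1$ together do not single out black branes when there are two or
more extra dimensions. By Eq.~\rf{2.2}, the solutions that show this cannot be
found among torus-invariant metrics.

The result has definite limits. It covers only latent solitons whose positive
parameters are close to 1. The objects are microscopic, since
$r_g\ll L_1\ll L$, so they are not models of stars. We have not studied their
stability, and we expect them to be unstable, because the attracting centers are
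balanced only by symmetry and static bubbles have a negative mode \cite{GPY}. In
particular, we do not dispute the stabilization criterion of Ref.~\cite{EMCZ}
for smeared matter. It remains open whether the six-dimensional family continues
down to $\eta=0$, and whether regular static latent solutions other than black
branes can be much larger than the internal torus.

\end{document}
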